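\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\W}{\mathcal{W}}
\newcommand{\So}{\mathring{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\inte}{int}

\title[The optimal constant for nearly umbilical hypersurfaces]{The optimal constant for non convex anisotropic nearly umbilical hypersurfaces}
\author{Claude}
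\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the $L^p$ stability estimate for anisotropic nearly umbilical hypersurfaces. Let $F$ be an elliptic integrand and $p>n$. If the trace-free part $\mathring S_F$ of the anisotropic second fundamental form of a closed hypersurface in $\mathbb R^{n+1}$ is small in $L^p$, then
\[
\|H_F-\overline H_F\|_{L^p}\le (p-1)\sqrt{\tfrac n{n-1}}\,\|\mathring S_F\|_{L^p}.
\]
Neither convexity nor a curvature bound is assumed, and there is no $F$ for which the constant can be lowered. For large $p$ the same constant works without any smallness assumption. In the isotropic convex case we obtain it for every $p\ge2$, together with an $L^p$ almost-Schur lemma.
\end{abstract}
\maketitle

\section{Introduction}

Round spheres are the only closed connected hypersurfaces of $\R^{n+1}$, $n\ge2$, all of whose points are umbilical. De Lellis and M\"uller \cite{DM} made this quantitative for $n=2$. They bounded the $L^2$ distance of the second fundamental form from a constant multiple of the identity by the $L^2$ norm of its trace-free part. Perez \cite{P} proved the corresponding $L^p$ estimate for $p>n$ under an a priori curvature bound, and Gioffr\`e \cite{G} obtained $W^{2,p}$ closeness to a sphere for convex hypersurfaces.

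For an anisotropic surface energy the sphere is replaced by the Wulff shape \cite{HL}. De Rosa and Gioffr\`e established its stability first among convex hypersurfaces \cite{DG1} and then, for $p>n$, without convexity \cite{DG2}. Their theorem is applied in \cite{SZ} to the anisotropic Alexandrov and Serrin problems. For recent work on almost constant anisotropic mean curvature see \cite{GP,Sa}.

The $L^p$ estimates just quoted do not identify their constants. To our knowledge the best constant is known only for $p=2$ under a convexity assumption. Namely, closed convex hypersurfaces satisfy
\begin{equation}\label{perez}
\|H-\overline H\|_{L^2}\le\sqrt{\tfrac n{n-1}}\,\|\mathring h\|_{L^2},
\end{equation}
where $\overline H$ is the mean value of the mean curvature; see \cite{P,CZ,CV}. Without convexity, \eqref{perez} fails even for small perturbations of the sphere \cite{CEK}.

In this paper we determine the best constant in the non convex setting of \cite{DG2}, for every $p>n$ and every anisotropy. It is $p-1$ times the constant in \eqref{perez}.

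\subsection*{Nearly umbilical hypersurfaces}
Throughout, $n\ge2$. A \emph{closed hypersurface} is the smooth connected boundary $\Sigma$ of a bounded open set $\Omega\subset\R^{n+1}$, and $\nu$ is its outer unit normal. Let $F\colon\Sn\to(0,\infty)$ be smooth, and extend it $1$-homogeneously to $\R^{n+1}$. We assume that $F$ is \emph{elliptic}: $A_F(\eta):=D^2F(\eta)|_{\eta^\perp}$ is positive definite for every $\eta\in\Sn$. Then $F$ is the support function of a convex body $K$, whose boundary $\W$ is the \emph{Wulff shape}.

Set $\xi:=DF(\nu)$. The anisotropic second fundamental form $S_F:=d\xi=A_F(\nu)\circ d\nu$ has real eigenvalues $\kappa_1\le\dots\le\kappa_n$. We write
\[
H_F:=\tr S_F,\qquad \So_F:=S_F-\frac{H_F}{n}\Id,\qquad |S_F-\lambda\Id|^2:=\sum_i(\kappa_i-\lambda)^2 .
\]
All $L^p$ norms, and the mean value $\overline H_F$, refer to the anisotropic area $d\mu:=F(\nu)\,d\Vol_n$. These norms are the usual ones when $F\equiv1$. For fixed $F$ they are equivalent to the Euclidean norms used in the following theorem, which is our starting point.

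\begin{teo}[{\cite[Theorem 1.2]{DG2}}]\label{old}
Let $p>n$ and $c_0>0$. There are $\delta_0,C_0>0$, depending on $n,p,c_0,F$, such that every closed hypersurface with
\[
\Vol_n(\Sigma)=\Vol_n(\W),\qquad\|S_F\|_{L^p}\le c_0,\qquad\|\So_F\|_{L^p}\le\delta_0
\]
has a parametrization $\psi\colon\W\to\Sigma$ with $\|\psi-\Id-c\|_{W^{2,p}(\W)}\le C_0\|\So_F\|_{L^p}$ for some $c\in\R^{n+1}$.
\end{teo}

The size of this parametrization depends on a choice of $W^{2,p}$ norm. Its intrinsic counterpart is the $L^p$ norm of $S_F-\lambda\Id=d(\xi-\lambda x)$, which \cite[Proposition 2.5]{DG2} bounds by $C(n,p,c_0,F)\|\So_F\|_{L^p}$. Our main result replaces this constant by the optimal one.

\begin{teo}\label{main}
Let $n<q<\infty$ and $2<p<\infty$. There is $\delta_0=\delta_0(n,p,q,F)>0$ such that every closed hypersurface with
\begin{equation}\label{pinch}
\Vol_n(\Sigma)=\Vol_n(\W),\qquad \|\So_F\|_{L^q}\le\delta_0
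\end{equation}
satisfies, with $\lambda=\overline H_F/n$,
\begin{align}
\|H_F-n\lambda\|_{L^p}&\le(p-1)\sqrt{\frac n{n-1}}\;\|\So_F\|_{L^p},\label{sharpH}\\
\|S_F-\lambda\Id\|_{L^p}&\le\sqrt{1+\frac{(p-1)^2}{n-1}}\;\|\So_F\|_{L^p}.\label{sharpS}
\end{align}
Both inequalities are strict unless $\Sigma$ is a translate of $\W$. If $p=q$, the conclusion of Theorem \ref{old} also holds, with $C_0=C_0(n,p,F)$.
\end{teo}

For large exponents we need no hypothesis on $\Sigma$. Let $\Lambda:=\max_{\Sn}F(-\eta)/F(\eta)$, so that $\Lambda=1$ when $F$ is even. Let $R$ be the least number such that a translate of $RK$ contains $\Sigma$.

\begin{teo}\label{global}
There is $p_0=p_0(n,\Lambda)$ such that \eqref{sharpH} and \eqref{sharpS} hold with $\lambda=1/R$ for every $p\in[p_0,\infty)$ and every closed hypersurface.
\end{teo}

\begin{prop}\label{optimal}
For every $F$ and every $p\in[2,\infty)$, neither constant in \eqref{sharpH}, \eqref{sharpS} can be lowered. This remains true if $\lambda$ may depend arbitrarily on $\Sigma$, and if $\Sigma$ is required to be convex and as close to $\W$ in $C^2$ as we please.
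\end{prop}

The restrictions on $p$ cannot simply be dropped. Let $n=2$, $F\equiv1$, and let $\Sigma$ be a topological sphere. By Gauss--Bonnet, \eqref{perez} is equivalent to $(\int H)^2\ge16\pi\Vol_2(\Sigma)$. Chodosh, Eichmair and Koerber \cite{CEK} constructed surfaces which violate this inequality and converge to the round sphere in $C^1$ and in every $W^{2,q}$, $q<\infty$. Hence Theorem \ref{main} is false for $n=p=2$. By continuity in $p$, each of these surfaces violates \eqref{sharpH}, for every $\lambda$, when $p$ is slightly larger than $2$. So Theorem \ref{global} does not extend to all $p>n$. We do not determine the least admissible $p_0$, and we prove nothing for $p<2$.

The proof of Theorem \ref{main} starts from the proof of \eqref{perez} in \cite{P}, which follows De Lellis and Topping \cite{DT}: one solves a Poisson equation and applies Bochner's formula. We solve instead an obstacle problem for each level $s>0$. This gives a quadratic inequality at each level, and integration in $s$ produces Burkholder's function \cite{Bu}. Anisotropy and lack of convexity cause errors. We show that these are subcritical, and we absorb them in a remainder term analogous to the one of Brezis and V\'azquez \cite{BV} for Hardy's inequality. For Theorem \ref{global} the level inequalities come from Morse theory for anisotropic distance functions.

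Several ingredients are borrowed. The obstacle problem is a form of partial balayage \cite{GS}, and we claim no novelty for its use as a Calder\'on--Zygmund decomposition in flat space. The representation of Burkholder's function as an integral over levels is in Baernstein and Montgomery-Smith \cite{BM}, in connection with Iwaniec's conjecture \cite{I}. The level integrands are relatives of \v Sver\'ak's quasiconvex functions \cite{Sv}. Counting critical points to bound curvature integrals goes back to Chern and Lashof \cite{CL}; see \cite{OV} for a use close to ours.

\subsection*{Convex hypersurfaces and quasi Einstein manifolds}
When the Ricci curvature is nonnegative there are no errors. We then obtain the following extension of \eqref{perez} and of the almost-Schur lemma of \cite{DT}.

\begin{teo}\label{ricci}
Let $2\le p<\infty$. If $F\equiv1$, then \eqref{sharpH} and \eqref{sharpS} hold with $\lambda=\overline H/n$ for every closed convex hypersurface. Moreover, every closed connected Riemannian manifold of dimension $n\ge3$ with $\Ric\ge0$ satisfies
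\[
\|\Scal-\overline{\Scal}\|_{L^p}\le(p-1)\frac{2\sqrt{n(n-1)}}{n-2}\,\|\mathring{\Ric}\|_{L^p}.
\]
\end{teo}

We prove this simpler result first, in Section \ref{sec:iso}. Theorems \ref{main} and \ref{global} are proved in Sections \ref{sec:aniso} and \ref{sec:large}, and Proposition \ref{optimal} in Section \ref{sec:opt}. The Morse theory is in the Appendix.

\section{Notation and preliminaries}

\subsection*{Notation}
We drop the subscript $F$ from $S_F$, $\So_F$ and $H_F$. Integrals over $\Sigma$ are taken with respect to $\mu$.
\begin{center}
\begin{tabular}{c|l}
$\fint f$, $\|f\|_r$ & mean value of $f$, and $(\fint|f|^r)^{1/r}$;\\
$\omega$ & $\kappa_n-\kappa_1$, comparable to $|\So|$;\\
$F^*$ & gauge function of $K$, so that $F^*(-z)\le\Lambda F^*(z)$;\\
$B_t(y)$ & the closed Wulff ball $y+tK$;\\
$m$ & anisotropic area of $\W$, equal to $(n+1)|K|$;\\
$E$ & the closed exterior $\R^{n+1}\setminus\Omega$.
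\end{tabular}
\end{center}
Once $\lambda$ is chosen, we set
\[
X:=\frac Hn-\lambda,\qquad Y:=\frac{|\So|}{\sqrt{n(n-1)}},\qquad u:=|X|+Y,\qquad U_r:=u^{r-1}(u-rY).
\]
Then \eqref{sharpH} reads $\|X\|_p\le(p-1)\|Y\|_p$. Since $|S-\lambda\Id|^2=|\So|^2+nX^2$, the triangle inequality in $L^{p/2}$ shows that \eqref{sharpH} implies \eqref{sharpS}, and likewise for the strict inequalities. So we only have to prove \eqref{sharpH}.

\subsection*{Preliminary results}
The first lemma is Burkholder's pointwise inequality with a remainder.

\begin{lemma}\label{burk}
Let $p\ge2$, $c_p:=p(1-1/p)^{p-1}$ and $a_p:=\frac14-\frac1{2p}$. Then
\begin{equation}\label{point}
|X|^p-(p-1)^pY^p\le c_pU_p-a_p\big((pY)^{p/2}-u^{p/2}\big)^2 .
\end{equation}
Moreover, for $p/2\le r\le p$,
\begin{align}
\fint\big((pY)^{p/2}-u^{p/2}\big)^2&\ge\big(\|pY\|_r^{p/2}-\|u\|_r^{p/2}\big)^2,\label{rem}\\
\fint U_r&\ge\|u\|_r^{r-1}\big(\|u\|_r-r\|Y\|_r\big).\label{holder}
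\end{align}
\end{lemma}

\begin{proof}
By homogeneity let $u=1$. Put $z:=pY\in[0,p]$, $b:=(1-1/p)^p\ge\frac14$ and $\mathcal D:=z^p-1-p(z-1)$. Taylor's formula at $z=1$ gives
\[
|X|^p=(1-z/p)^p\le b-\frac{c_p}p(z-1)+\frac{p-1}{2p}(z-1)^2
\]
and
\[
\mathcal D=p(p-1)(z-1)^2\int_0^1(1-\tau)(1-\tau+\tau z)^{p-2}d\tau\ge(p-1)(z-1)^2.
\]
Also $(p-1)^pY^p=b+pb(z-1)+b\mathcal D$ and $c_p/p+pb=c_p$. Hence the left side of \eqref{point} is at most $c_p(1-z)-a_p\mathcal D$. Bernoulli's inequality $z^{p/2}\ge1+\frac p2(z-1)$ is equivalent to $\mathcal D\ge(z^{p/2}-1)^2$, and \eqref{point} follows.

For \eqref{rem}, use $\|\cdot\|_2\ge\|\cdot\|_{2r/p}$ and the triangle inequality in $L^{2r/p}$. Finally, \eqref{holder} is H\"older's inequality.
\end{proof}

Next we recall the structure equations. Differentiating $DF^*(DF(\eta))=\eta/F(\eta)$ shows that
\[
g:=D^2F^*(\xi)|_{T\Sigma}=F(\nu)^{-1}\langle A_F(\nu)^{-1}\,\cdot\,,\cdot\,\rangle .
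\]
This is a Riemannian metric for which $S$ is symmetric, and we use it for gradients and norms of tensors. For tangent fields $v,Z$, the splitting
\begin{equation}\label{split}
D_vZ=\nabla_vZ-g(Sv,Z)\,\xi
\end{equation}
defines a torsion-free connection $\nabla$ on $\Sigma$. Since $d\xi$ is tangent, $\nabla$ preserves $\mu$. Thus $\dv Z:=\tr\nabla Z$ is the divergence with respect to $\mu$.

The flatness of $D$ yields the Codazzi equation $(\nabla_vS)w=(\nabla_wS)v$ and the formula $\Ric(Z,Z)=g((HS-S^2)Z,Z)$; see \cite[Chapter II]{NS}. Integrating the divergences of $SZ-HZ$ and of $\nabla_ZZ-(\dv Z)Z$, we find
\begin{align}
\int\tr(S\,\nabla Z)&=\int H\dv Z,\label{codazzi}\\
\int\tr\big((\nabla Z)^2\big)&=\int(\dv Z)^2-\int g\big((HS-S^2)Z,Z\big).\label{bochner}
\end{align}
By density these hold for $Z\in W^{1,2}$. In general $\nabla$ does not preserve $g$. Since $D^2F^*(\xi)\xi=0$, we have
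\begin{equation}\label{cubic}
(\nabla_vg)(w,Z)=D^3F^*(\xi)[Sv,w,Z].
\end{equation}

The last two results are proved in the Appendix. For $s\in\R$ let $J_s:=\prod_i|\kappa_i-s|$ and
\[
M_+(s):=\int_{\{s<\kappa_1\}}J_s,\quad N_+(s):=\int_{\{\kappa_1<s<\kappa_2\}}J_s,\quad
M_-(s):=\int_{\{\kappa_n<s\}}J_s,\quad N_-(s):=\int_{\{\kappa_{n-1}<s<\kappa_n\}}J_s .
\]
We note that
\begin{equation}\label{Nbound}
N_\pm(s)\le\int_{\{\kappa_1<s<\kappa_n\}}\omega^n .
\end{equation}

\begin{prop}\label{morse}
Assume $R=1$.
\begin{itemize}
\item[(a)] For every nondecreasing $G\ge0$,
\[
\int_1^\infty\frac{G(s)M_+(s)}{s^{n+2}}ds\le\int_1^\infty\frac{G(s)N_+(s)}{s^{n+2}}ds,\qquad
\int_0^\infty\frac{G(s)M_-(-s)}{s^{n+2}}ds\le\int_0^\infty\frac{G(s)N_-(-s)}{s^{n+2}}ds .
\]
\item[(b)] For $k\ge0$ and $s_k:=(n+2)/(n+2+k)$,
\[
\int_0^1(1-s)^k(M_--N_-)\,ds\le C(n,\Lambda)\,s_k\,\|\omega\|_{n+1}\int_0^{s_k}N_-\,ds .
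\]
\end{itemize}
\end{prop}

\begin{prop}\label{apriori}
Assume $R=1$, and let $n<q\le n+1$ and $\rho:=\max_i|\kappa_i-1|$. Then
\[
m\le\int(1+\rho)^n,\qquad \int\min\{\rho^q,\rho^{n+1}\}\le C\int\omega^q .
\]
If $\|\omega\|_q\le c$, then $\mu(\Sigma)\le Cm$. The constants $c,C>0$ depend only on $n,q,\Lambda$.
\end{prop}

\section{The convex isotropic case}\label{sec:iso}

In this section $(\Sigma,g)$ is any closed connected Riemannian $n$-manifold with a smooth positive measure $\mu$. We are given a connection $\nabla$ for which $\tr\nabla Z$ is the divergence with respect to $\mu$. We are also given a smooth symmetric endomorphism field $S$, with trace $H$, which satisfies \eqref{codazzi}. We take $\lambda=\fint H/n$, so that $\int X=0$.

For $s>0$ put
\[
Q_s:=(|X|-s)^2-Y^2=(s-u)(s-|X|+Y).
\]
A direct integration gives
\begin{equation}\label{levels}
\int_0^us^{r-3}Q_s\,ds=\frac{2}{r(r-1)(r-2)}\,U_r\qquad\text{for }r>2 .
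\end{equation}
The following proposition is the heart of both this section and the next.

\begin{prop}\label{obstacle}
For every $s>0$ there is a function $\phi$, of class $W^{2,t}$ for all $t<\infty$, with the following properties. Let $O:=\{\phi\ne0\}$ and $Z:=\grad\phi$. Then $s\mu(O)\le\int|X|$. Moreover, if $\eta\ge0$ satisfies
\begin{equation}\label{hyp}
\int|\nabla Z|^2\le(1+\eta)\int(\dv Z)^2,
\end{equation}
then
\begin{equation}\label{levelineq}
\int_{\{u>s\}}Q_s\le4\eta\int_{\{u>s/2\}}u^2 .
\end{equation}
\end{prop}

\subsection*{Proof of Proposition \ref{obstacle}}
Let $\phi$ minimize the convex functional
\[
\int\tfrac12|d\phi|^2-X\phi+s|\phi|
\]
on $W^{1,2}$. The functional is coercive, by Poincar\'e's inequality and $\int X=0$. The Euler--Lagrange equation is
\[
f:=-\dv Z=X-s\sigma,\qquad |\sigma|\le1,\qquad\sigma=\sgn\phi\ \text{ on }O .
\]
The right side is bounded, so $\phi\in W^{2,t}$ for all $t<\infty$. The derivatives of a Sobolev function vanish almost everywhere on its zero set. Hence $Z$, $\nabla Z$ and $f$ vanish almost everywhere outside $O$. In particular $|X|\le s$ almost everywhere outside $O$.

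Test the equation with $\tanh(j\phi)$ and let $j\to\infty$. This gives $\int f\sgn\phi\ge0$, and therefore
\begin{equation}\label{kato}
s\mu(O)\le\int_O|X|,\qquad \int Xf\ge\int f^2 .
\end{equation}
Since $\int\dv Z=0$, identity \eqref{codazzi} says that $(n-1)\int Xf=-\int_O\tr(\So\,\nabla Z)$. Only the trace-free part of $\nabla Z$ contributes to the last integral. By \eqref{hyp}, its squared $L^2$ norm is
\[
\int|\nabla Z|^2-\frac1n\int f^2\le\frac{n-1}n(1+2\eta)\int f^2 .
\]
The Cauchy--Schwarz inequality and \eqref{kato} now yield $\int f^2\le(1+2\eta)\int_OY^2$. On $O$ we have $|f|\ge\big||X|-s\big|$. Thus
\[
\int_OQ_s\le2\eta\int_OY^2 .
\]
The factorization of $Q_s$ shows that $Q_s\ge0$ where $u\le s$. It also shows that $Q_s\le0$ almost everywhere on $\{u>s\}\setminus O$, because $|X|\le s$ there. Consequently $\int_{\{u>s\}}Q_s\le\int_OQ_s$.

It remains to bound $\int_OY^2$. By \eqref{kato}, $s\mu(O)\le\int_{\{u>s/2\}}u+\frac s2\mu(O)$. So $\frac{s^2}4\mu(O)\le\int_{\{u>s/2\}}u^2$, and
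\[
\int_OY^2\le\int_{\{u>s/2\}}u^2+\frac{s^2}4\mu(O)\le2\int_{\{u>s/2\}}u^2 .
\]
This proves \eqref{levelineq}.\qed

\subsection*{Conclusion}
\begin{proof}[Proof of Theorem \ref{ricci}]
Let $\Ric\ge0$, let $\nabla$ be the Levi-Civita connection, and let $\mu$ be the Riemannian measure. Let $S$ be any symmetric field with $\dv S=dH$, so that \eqref{codazzi} holds. Bochner's formula gives \eqref{hyp} with $\eta=0$. For $p>2$, \eqref{levelineq} and \eqref{levels} give $\int U_p\le0$, and \eqref{point} gives $\|X\|_p\le(p-1)\|Y\|_p$. The case $p=2$ follows by continuity.

For a convex hypersurface we take for $S$ the second fundamental form. For the second assertion we take $S=\Ric-\frac{\Scal}{2(n-1)}g$. It satisfies $\dv S=dH$ by the contracted Bianchi identity, and it has $H=\frac{n-2}{2(n-1)}\Scal$ and $\So=\mathring{\Ric}$.
\end{proof}

\section{The anisotropic case}\label{sec:aniso}

We now prove Theorem \ref{main}. By H\"older's inequality we may assume $q\le n+1$ in proving \eqref{sharpH}. We take $\lambda=\overline H/n$ and fix
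\[
0<\gamma<\min\Big\{p-2,\ \frac2n-\frac2q\Big\}.
\]
Constants in this section depend only on $n,p,q,F$. The main step is to show that the error in \eqref{levelineq} is small and decays with the level.

\begin{prop}\label{decay}
Given $\eps>0$, if $\delta_0$ in \eqref{pinch} is small enough, then for every $s>0$
\begin{equation}\label{decayeq}
\int_{\{u>s\}}Q_s\le\eps\min\Big\{1,\Big(\frac{\|u\|_1}{s}\Big)^{\gamma}\Big\}\int_{\{u>s/2\}}u^2 .
\end{equation}
\end{prop}

\subsection*{Proof of Proposition \ref{decay}}
\emph{Step 1: normalization.} The assertion is invariant under dilations, so we rescale $\Sigma$ to have $R=1$. The scale invariant form of \eqref{pinch} is $\mu(\Sigma)^{1/n}\|\omega\|_q\le C\delta_0$. By Proposition \ref{apriori} and H\"older's inequality,
\[
m\le2^n\mu(\Sigma)+2^n\int_{\{\rho>1\}}\rho^n\le2^n\mu(\Sigma)+C\mu(\Sigma)\|\omega\|_q^n\le2^n\mu(\Sigma)+C\delta_0^n .
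\]
For small $\delta_0$ this gives $\mu(\Sigma)\ge1/C$, and hence $\|\omega\|_q\le C\delta_0$. A second application of Proposition \ref{apriori} gives $\mu(\Sigma)\le C$ and $\|\rho\|_q\le C\delta_0^{q/(n+1)}$. As $|\lambda-1|\le\|\rho\|_1$, we conclude that
\begin{equation}\label{small}
\frac1C\le\mu(\Sigma)\le C,\qquad\frac12\le\lambda\le2,\qquad\|u\|_q\le C\delta_0^{q/(n+1)} .
\end{equation}

\emph{Step 2: a Bochner inequality.} Let $\phi$, $O$ and $Z$ be given by Proposition \ref{obstacle}. The form $g(Z,\cdot)=d\phi$ is closed, so \eqref{cubic} gives
\[
g(\nabla_vZ,w)-g(\nabla_wZ,v)=D^3F^*(\xi)[Sw,v,Z]-D^3F^*(\xi)[Sv,w,Z].
\]
Since $D^3F^*$ is symmetric, $S$ can be replaced by $\So$ on the right. Hence the antisymmetric part of $\nabla Z$ is bounded by $Cu|Z|$, and
\[
|\nabla Z|^2\le\tr\big((\nabla Z)^2\big)+Cu^2|Z|^2 .
\]
We have $|S-\lambda\Id|\le nu$. So the eigenvalues of $HS-S^2$ are at least $(n-1)\lambda^2-C(u+u^2)$, and hence at least $\frac18-Cu^2$. Thus \eqref{bochner} yields
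\begin{equation}\label{boch2}
\int|\nabla Z|^2+\frac18\int|Z|^2\le\int(\dv Z)^2+C\int u^2|Z|^2 .
\end{equation}

\emph{Step 3: the error term.} Define $t$ by $2/q+2/t+\gamma=1$. Then $2<t<\infty$ and $t(n-2)<2n$. Let $H_e$ be the Euclidean mean curvature. The Michael--Simon inequality \cite{MS} states that $\|\chi\|_{L^{n/(n-1)}}\le C\int(|d\chi|+|H_e|\chi)$ for $\chi\ge0$. Applied to $\chi^{t(n-1)/n}$, together with the area bounds in \eqref{small}, it gives
\[
\|\chi\|_t^2\le C\int\big(|d\chi|^2+H_e^2\chi^2\big).
\]
We take for $\chi$ the Euclidean length of $Z$. By \eqref{split}, $|d\chi|\le C(|\nabla Z|+|S||Z|)$. Moreover $|H_e|\le C|S|\le C(1+u)$. Using \eqref{boch2} we obtain
\[
\|Z\|_t^2\le C\int(\dv Z)^2+C\int u^2|Z|^2 .
\]
Since $Z=0$ almost everywhere outside $O$, H\"older's inequality gives
\[
\int u^2|Z|^2\le C\|u\|_q^2\,\mu(O)^\gamma\,\|Z\|_t^2 .
\]
For small $\delta_0$ these two inequalities imply $\int u^2|Z|^2\le C\|u\|_q^2\,\mu(O)^\gamma\int(\dv Z)^2$. By \eqref{boch2}, condition \eqref{hyp} therefore holds with $\eta=C\|u\|_q^2\,\mu(O)^\gamma$. Finally, $\mu(O)\le\mu(\Sigma)\min\{1,\|u\|_1/s\}$. So \eqref{decayeq} follows from \eqref{levelineq} and \eqref{small}.\qed

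\subsection*{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Let $r:=p-\gamma$, so that $r>2$ and $r\ge p/2$. We integrate \eqref{decayeq} twice. First we use the weight $s^{r-3}$ and the first term in the minimum. Then we use the weight $s^{p-3}$ and the second term. By \eqref{levels},
\[
\fint U_r\le C\eps\|u\|_r^r,\qquad\fint U_p\le C\eps\|u\|_1^\gamma\fint u^{r}\le C\eps\|u\|_r^p .
\]
The first bound and \eqref{holder} give $\|pY\|_r\ge\frac pr(1-C\eps)\|u\|_r$. Since $p>r$, for small $\eps$ the right side of \eqref{rem} is at least $c\|u\|_r^p$, with $c>0$ independent of $\eps$. Integrating \eqref{point}, we get
\[
\|X\|_p^p-(p-1)^p\|Y\|_p^p\le(C\eps-a_pc)\,\|u\|_r^p .
\]
As $a_p>0$, we can fix $\eps$ so that the coefficient on the right is negative. This proves \eqref{sharpH}, with strict inequality unless $u\equiv0$. If $u\equiv0$, then $\xi-\lambda x$ is constant and $\lambda>0$. So $\Sigma$ is homothetic to $\W$, and it is a translate of $\W$ by \eqref{pinch}.

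Now let $p=q$. By \eqref{small}, the dilation factor in Step 1 lies between two positive constants. Hence $|\lambda|\le C$ for the original hypersurface as well. Then \eqref{sharpS} gives $\|S\|_{L^p}\le c_0(n,p,F)$, and Theorem \ref{old} applies.
\end{proof}

\section{Large exponents}\label{sec:large}

In this section we prove Theorem \ref{global}. We rescale so that $R=1$, and we take $\lambda=1$ and $p\ge4n+4$. Constants depend only on $n$ and $\Lambda$, and in particular not on $p$. Put
\[
U_r^\pm:=(Y\pm X)_+^{r-1}\,(Y\pm X-rY),\qquad V:=\max\{\|u\|_{p-1},\|pY\|_{p-1}\}.
\]
The role of Proposition \ref{decay} is played by the following estimate.

\begin{prop}\label{largeprop}
For $r=p-1$ and for $r=p$,
\[
\fint(U_r^++U_r^-)\le\frac C{p^2}\min\{V^{n+1},V^p\}.
\]
\end{prop}

\subsection*{Proof of Proposition \ref{largeprop}}
We first compare the integrands in Proposition \ref{morse} with their values on rotationally symmetric hypersurfaces.

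\begin{lemma}\label{alg}
Let $a_1\le\dots\le a_n$ have mean $x$, and define $y\ge0$ by $\sum_i(a_i-x)^2=n(n-1)y^2$. Then
\[
\one_{\{a_2>0\}}\prod_ia_i\ge\big(x-(n-1)y\big)(x+y)_+^{n-1}.
\]
\end{lemma}

\begin{proof}
Put $\alpha:=x-(n-1)y$ and $\beta:=x+y$. The Cauchy--Schwarz inequality gives $a_1\ge\alpha$. Hence the mean of $a_2,\dots,a_n$ is at most $\beta$.

Suppose $\alpha\le0$. There is nothing to prove unless $a_1<0<a_2$. In that case $|a_1|\le|\alpha|$, and $a_2\cdots a_n\le\beta^{n-1}$ by the inequality of arithmetic and geometric means.

Suppose $\alpha>0$; we may assume $y>0$. Let $P$ be the quadratic polynomial which agrees with $\log$ at $\alpha$, and to first order at $\beta$. Since $\log'''>0$, we have $\log\ge P$ on $[\alpha,\infty)$. The vectors $(a_1,\dots,a_n)$ and $(\alpha,\beta,\dots,\beta)$ have the same sum and the same sum of squares. Therefore $\sum\log a_i\ge\sum P(a_i)=\log\alpha+(n-1)\log\beta$.
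\end{proof}

Let $k:=r-n-1$. For $\beta\in\R$ we have
\[
\int_0^\infty\tau^{k}(\beta-nY-\tau)(\beta-\tau)_+^{n-1}d\tau=b_r\,\beta_+^{r-1}(\beta-rY),\qquad b_r:=\frac{n!}{r(r-1)\cdots(r-n)}\ge r^{-n-1}.
\]
Apply Lemma \ref{alg} to the numbers $\kappa_i-s$, and then to the numbers $s-\kappa_i$ in reverse order. Integrating in $s$, we find
\[
b_r\int U_r^+\le\int_1^\infty(s-1)^k(M_+-N_+)\,ds,\qquad b_r\int U_r^-\le\int_{-\infty}^1(1-s)^k(M_--N_-)\,ds .
\]
The first right side is nonpositive, by Proposition \ref{morse}(a) with $G(s)=s^{n+2}(s-1)_+^k$. The part of the second over $(-\infty,0)$ is nonpositive too, by the choice $G(s)=s^{n+2}(1+s)^k$. On $(0,1)$ we use Proposition \ref{morse}(b) and \eqref{Nbound}, noting that $s_k\le(n+2)/p$. Since $\omega\le CY$, we get
\begin{equation}\label{err}
\fint(U_r^++U_r^-)\le\frac Cp\,\|Y\|_{n+1}\fint\one_A\,(pY)^n,\qquad A:=\Big\{\kappa_1<\frac{n+2}p\Big\}.
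\end{equation}

Here $\|Y\|_{n+1}\le V/p$, and the last mean value is at most $V^n$. We claim that it is also at most $CV^{p-1}$. Where $pY\ge1$ we have $(pY)^n\le(pY)^{p-1}$. At a point of $A$ where $pY<1$, the inequality $\kappa_1\ge1+X-(n-1)Y$ gives $u\ge1-(2n+2)/p$. So $(pY)^n\le1\le Cu^{p-1}$ there. This proves the claim, and the proposition follows from \eqref{err}.\qed

\subsection*{Conclusion}
\begin{proof}[Proof of Theorem \ref{global}]
We may assume $V>0$. One of $U_r^+$, $U_r^-$ equals $U_r$. The other vanishes where $|X|\ge Y$, and it is at least $-rY^r$ everywhere. Thus
\begin{equation}\label{two}
U_r\le U_r^++U_r^-+rY^r\one_{\{|X|<Y\}} .
\end{equation}
Take $r=p-1$. We have $\min\{V^{n+1},V^p\}\le V^{r}$ and $r\fint Y^r\le rp^{-r}V^r$. So Proposition \ref{largeprop} and \eqref{two} give $\fint U_r\le Cp^{-2}V^r$. By \eqref{holder}, the number $\theta:=\|u\|_r/V$ satisfies
\[
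\theta^{p-2}\Big(\theta-1+\frac1p\Big)\le\frac C{p^2}.
\]
If $\theta\ge1-\frac1{2p}$, the left side is at least $\frac1{4p}$, which is impossible for large $p$. Hence $\theta<1-\frac1{2p}$ and $V=\|pY\|_r$. The right side of \eqref{rem} is then at least $(1-e^{-1/4})^2V^p$.

Now insert \eqref{two}, with exponent $p$, in \eqref{point}. Where $|X|<Y$ we have $u\le2Y$. Since $p\ge12$ and $c_p\le p$, it follows that there
\[
c_p\,pY^p\le p^{2-p}(pY)^p\le\frac{a_p}2\big((pY)^{p/2}-u^{p/2}\big)^2 .
\]
So half of the remainder absorbs the last term of \eqref{two}. Using Proposition \ref{largeprop} with exponent $p$, and $a_p\ge\frac15$, we arrive at
\[
\|X\|_p^p-(p-1)^p\|Y\|_p^p\le\Big(\frac Cp-\frac{(1-e^{-1/4})^2}{10}\Big)V^p .
\]
The right side is negative for $p\ge p_0(n,\Lambda)$.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Proposition \ref{optimal}]
Suppose that $\min_\lambda\|H-n\lambda\|_{L^p}\le C_*\|\So\|_{L^p}$ for all convex hypersurfaces near $\W$. Let $\psi\in C^\infty(\Sn)$ be extended $1$-homogeneously, and put $T:=A_\psi A_F^{-1}$, where $A_\psi(\eta):=D^2\psi(\eta)|_{\eta^\perp}$. For small $t$, the convex body with support function $F+t\psi$ has $S=(\Id+tT)^{-1}$. Dividing by $t$ and letting $t\to0$, we obtain
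\[
\min_{c\in\R}\|\tr T-c\|_{L^p}\le C_*\|\mathring T\|_{L^p}
\]
on $\Sn$, with respect to the measure $F\det A_F\,d\Vol_n$.

Choose coordinates $z$ centred at a point of $\Sn$ such that the bilinear form $A_F$ is the identity matrix at $z=0$. Take $\psi=\eps^2\chi(z/\eps)$ with $\chi\in C_c^\infty(\R^n)$. As $\eps\to0$, the eigenvalues of $T$ at $\eps z$ converge uniformly to those of $D^2\chi(z)$. Also $T$ vanishes outside a set of measure $O(\eps^n)$, so the minimizing $c$ tends to $0$. Hence
\[
\|\Delta\chi\|_{L^p(\R^n)}\le C_*\Big\|D^2\chi-\frac{\Delta\chi}n\Id\Big\|_{L^p(\R^n)} .
\]

Let $\chi$ be radial, with $\chi'(r)=rv(r)$ and $v(r)=r^{-n/p}\zeta(L^{-1}\log r)$, where $0\ne\zeta\in C_c^\infty(\R)$. The eigenvalues of $D^2\chi$ are $v+rv',v,\dots,v$. We have
\[
\int v_*^p\,r^{n-1}dr=L\int|\zeta|^p\quad\text{for }v_*:=|v|,\qquad \int\Big|rv'+\frac npv\Big|^pr^{n-1}dr=O(L^{1-p}).
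\]
So, as $L\to\infty$, the quotient of the two norms tends to the quotient $|\tr T_0|/|\mathring T_0|$ for the matrix $T_0=\operatorname{diag}(1-n/p,1,\dots,1)$. Therefore
\[
C_*\ge\frac{n-n/p}{(n/p)\sqrt{(n-1)/n}}=(p-1)\sqrt{\frac n{n-1}} .
\]
The same argument applies to \eqref{sharpS}, because $|T_0|^2/|\mathring T_0|^2=1+(p-1)^2/(n-1)$.
\end{proof}

\section{Appendix}

\subsection*{Proof of Propositions \ref{morse} and \ref{apriori}}
We translate $\Sigma$ so that $\Omega\subset K$. Since $R=1$, no Wulff ball of radius less than $1$ contains $\Sigma$.

\subsubsection*{Step 1: Counting critical points.}
We use Morse theory on a manifold with boundary $U$; see \cite{Br,L}. Suppose that $f$ is smooth, with $df\ne0$, on the compact set $\{a\le f\le b\}$. Suppose also that the critical points of $f|_{\partial U}$ in this set are nondegenerate and do not lie on the levels $a$, $b$. Call such a point \emph{active} if $f$ increases in the inward direction. Then, up to homotopy, $\{f\le b\}$ is obtained from $\{f\le a\}$ by attaching one $j$-cell for each active point of index $j$.

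Let $e_j$ be the number of these cells, and let $b_0$ denote the number of connected components. It follows that
\begin{equation}\label{count}
e_0-e_1\le b_0(\{f\le b\})-b_0(\{f\le a\}).
\end{equation}
Moreover, if $\{f\le a\}$ lies in a single component of $\{f\le b\}$, then
\begin{equation}\label{merge}
b_0(\{f\le a\})-1\le e_1 .
\end{equation}

We apply this to three functions, depending on a point $y\notin\Sigma$. By Sard's theorem, their restrictions to $\Sigma$ are Morse functions for almost every $y$. Their active points are the solutions $x\in\Sigma$ of $y=x-\xi(x)/s$, with $s$ as in the table. The Hessians are computed from \eqref{split} and the definition of $g$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $f(x)$ & $U$ & $s$ & Hessian of $f|_\Sigma$\\ \hline
(I) & $-F^*(x-y)$ & $\overline\Omega$ & $1/F^*(x-y)$ & $g((S-s)\cdot,\cdot)$\\
(II) & $-F^*(y-x)$ & $E$ & $-1/F^*(y-x)$ & $g((s-S)\cdot,\cdot)$\\
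(III) & $F^*(x-y)$ & $E$ & $1/F^*(x-y)$ & $g((s-S)\cdot,\cdot)$
\end{tabular}
\end{center}
The map $(x,s)\mapsto x-\xi(x)/s$ has Jacobian $|s|^{-n-2}J_s$ with respect to $d\mu\,ds$. By the area formula, integration in $y$ turns the counts of active points of index $0$ and $1$ into integrals against $|s|^{-n-2}ds$. The integrands are $M_+$ and $N_+$ in case (I), and $M_-$ and $N_-$ in cases (II) and (III).

\subsubsection*{Step 2: Proof of Proposition \ref{morse}(a).}
Consider (I) between the levels $-1/\sigma$ and $-\eps$, where $\sigma>1$ and $\eps$ is small. The lower sublevel set is nonempty because $R=1$. The upper one is $\overline\Omega$ with at most a small interior ball removed, so it is connected. Hence $e_0\le e_1$, and integration in $y$ gives
\[
\int_\sigma^\infty s^{-n-2}M_+\,ds\le\int_\sigma^\infty s^{-n-2}N_+\,ds .
\]
The same argument applies to (II) for every $\sigma>0$, because $E$ is connected and unbounded. The layer cake formula for $G$ now gives both inequalities.

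\subsubsection*{Step 3: The range $0<s<1$.}
Let $\ell_0$ be the infimum of the numbers $\ell>0$ with the following property: for all $y$, every $z\in E\cap B_1(y)$ can be joined to $\R^{n+1}\setminus\inte K$ by a path in $E\cap B_{1+\ell}(y)$. If $z\in K\cap B_1(y)$, then $K\subset B_{2+\Lambda}(y)$. Since $E$ is connected, this shows that $\ell_0\le1+\Lambda$. We claim that
\begin{equation}\label{persist}
E\cap B_t(y)\ \text{ lies in one component of }\ E\cap B_{t+\ell}(y)\qquad\text{for }t\ge1,\ \ell>\ell_0 .
\end{equation}

Given $z\in E\cap B_t(y)$, put $y':=z+(y-z)/t$. Then $z\in B_1(y')$ and $B_{1+\ell}(y')\subset B_{t+\ell}(y)$. So it suffices to show that the subset $B_\tau(y)\setminus\inte K$ of $E$ is connected for $\tau>1$.

Any point $z$ of this set satisfies $\langle z,\eta\rangle\ge F(\eta)$ for some $\eta\in\Sn$. The segment from $z$ to $y+\tau DF(\eta)$ stays in the set. The directions $\eta$ which occur are exactly those with
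\[
h(\eta):=(\tau-1)F(\eta)+\langle y,\eta\rangle\ge0 .
\]
They form a connected set. Indeed, this is clear if $h\ge0$ on $\Sn$. If $h(\eta_0)<0$ and $h(\eta)\ge0$, subadditivity shows that $h\ge0$ along the arc from $\eta$ to $-\eta_0$. This proves \eqref{persist}.

Fix a generic $y$ and consider (III). For $t\ge1$ put $\beta(t):=b_0(E\cap B_t(y))-1$. This is nonnegative because $\Omega\subset\inte K$. It vanishes as soon as $K\subset\inte B_t(y)$. Let $e_j(t)$ count the active points of index $j$ at the level $t$, and let $\Gamma(t):=t^{-n-2}(1-1/t)^k$.

By \eqref{count}, the jump of $\beta$ at $t$ is at least $e_0(t)-e_1(t)$. Therefore
\[
\sum_{t>1}\Gamma(t)\big(e_0(t)-e_1(t)\big)\le-\Gamma(1)\beta(1)-\int_1^\infty\Gamma'\beta\,dt\le(n+2)s_k\int_{1/s_k}^\infty t^{-n-2}\beta(t)\,dt .
\]
Here we used that $\Gamma'\ge0$ for $t<1/s_k$, and that $-\Gamma'\le(n+2)t^{-n-3}$. By \eqref{merge} and \eqref{persist}, $\beta(t)\le\sum_{t<t'\le t+\ell}e_1(t')$ for almost every $t$. So the last expression is at most
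\[
(n+2)s_k\,\ell\,(1+\ell)^{n+2}\sum_{t'>1/s_k}(t')^{-n-2}e_1(t').
\]
Integrating in $y$ and letting $\ell\downarrow\ell_0$, we obtain
\begin{equation}\label{middle}
\int_0^1(1-s)^k(M_--N_-)\,ds\le C(n,\Lambda)\,s_k\,\ell_0\int_0^{s_k}N_-\,ds .
\end{equation}

\subsubsection*{Step 4: Proof of Proposition \ref{apriori}.}
Put $\Phi(a):=\min\{a^q,a^{n+1}\}$. We use Proposition \ref{morse}(a) with $G(s)=s^{q+1}$, and \eqref{middle} with $k=0$ and $\ell_0\le1+\Lambda$. Since $-1<q-n-1\le0$,
\[
\int_{\kappa_1}^{\kappa_n}|s|^{q-n-1}ds\le C\omega^{q-n},\qquad\min\{\omega,1\}\le\omega^{q-n}.
\]
By \eqref{Nbound}, each of the three integrals of $N_\pm$ is then at most $C\int\omega^q$. On the other hand $M_+(s)\ge\int(\kappa_1-s)_+^n$ and $M_-(s)\ge\int(s-\kappa_n)_+^n$. Integrating in $s$, we see that the three integrals of $M_\pm$ bound from above, up to a constant,
\[
\int\Phi\big((\kappa_1-1)_+\big),\qquad\int(-\kappa_n)_+^q,\qquad\int\min\{1,(1-\kappa_n)_+\}^{n+1}.
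\]
Since
\[
\rho\le(\kappa_1-1)_++(-\kappa_n)_++\min\{1,(1-\kappa_n)_+\}+\omega,
\]
we conclude that $\int\Phi(\rho)\le C\int\omega^q$.

Next consider the height function $-\langle\,\cdot\,,\eta\rangle$ on $\overline\Omega$, for generic $\eta\in\Sn$. Its active points are those where $\nu=\eta$, and the index is the number of negative $\kappa_i$. By \eqref{count}, $1\le e_0\le e_1+1$. We integrate this against the measure $F\det A_F\,d\Vol_n$ on $\Sn$. That measure has mass $m$, and its pullback by $\nu$ is $|\det S|\,d\mu$. We find
\[
m\le\int_{\{\kappa_1>0\}}\det S\le m+\int\omega^n .
\]
The first inequality gives $m\le\int(1+\rho)^n$. If $\|\omega\|_q\le c$ with $c$ small, the bound on $\int\Phi(\rho)$ shows that $\mu(\{\rho\le1/2\})\ge\mu(\Sigma)/2$. The second inequality then gives $2^{-n-1}\mu(\Sigma)\le m+c^n\mu(\Sigma)$. Hence $\mu(\Sigma)\le Cm$.

\subsubsection*{Step 5: Proof of Proposition \ref{morse}(b).}
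In view of \eqref{middle}, it remains to prove that $\ell_0\le C\|\omega\|_{n+1}$. As $\ell_0\le1+\Lambda$, we may assume that $\|\omega\|_{n+1}$ is small. Then $\mu(\Sigma)\le Cm$ by Step 4.

Let $0<\ell<\ell_0$. There are $y$ and $z\in E\cap B_1(y)$ such that $z$ cannot be joined to $\R^{n+1}\setminus\inte K$ inside $E\cap B_{1+\ell}(y)$. In particular $z\in K$. For every $y'\in B_{\ell/(2\Lambda)}(y)$ we have
\[
z\in B_{1+\ell/2}(y')\subset B_{1+\ell}(y),\qquad K\subset\inte B_{4+2\Lambda}(y').
\]
The ball $B_{1+\ell/2}(y')$ is not contained in $K$. So, for generic $y'$, its intersection with $E$ is disconnected, while $E\cap B_{4+2\Lambda}(y')$ is connected. By \eqref{merge}, the function (III) centred at $y'$ has an active point of index $1$ at a level in $(1,4+2\Lambda)$. Integrating in $y'$ and using \eqref{Nbound}, we get
\[
\Big(\frac{\ell}{2\Lambda}\Big)^{n+1}|K|\le\int_{1/(4+2\Lambda)}^1s^{-n-2}N_-\,ds\le C\int\omega^{n+1}\le Cm\,\|\omega\|_{n+1}^{n+1}.
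\]
Since $m=(n+1)|K|$, letting $\ell\uparrow\ell_0$ completes the proof.\qed

\end{document}
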